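\documentclass[12pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.9cm]{geometry}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{Th}{Theorem}[section]
\newtheorem{lem}[Th]{Lemma}
\newtheorem{Prop}[Th]{Proposition}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{A short proof of the bound $0.46$ for Tomaszewski's problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Tomaszewski asked whether at least half of the signed sums $\pm a_1\pm\dots\pm a_n$ lie in $[-1,1]$ whenever $\sum_{i=1}^n a_i^2=1$. Dvo\v{r}\'ak, van Hintum and Tiba (2020) reached the proportion $0.46$, and Keller and Klein (2020) then answered the question affirmatively. Both proofs need a substantial case analysis and computer checks. We give a short, self-contained proof, without a computer, of the bound $13/28>0.46$.
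\end{abstract}

\maketitle

\section{Introduction}

Let $X=\sum_{i=1}^n\epsilon_ia_i$, where $(a_1,\dots,a_n)$ is a real unit vector and the $\epsilon_i$ are independent and uniform on $\{-1,1\}$. A question of Tomaszewski, published by Guy \cite{guy} in 1986, asks whether $\PP(|X|\le1)\ge\frac12$. The vector $(\frac1{\sqrt2},\frac1{\sqrt2})$ shows that no larger constant is possible.

The first lower bound, $\frac38$, is due to Holzman and Kleitman \cite{holzman}. Ben-Tal, Nemirovski and Roos \cite{bental} gave a stopping time proof of the bound $\frac13$. That approach was pushed to $\frac{13}{32}$ by Boppana and Holzman \cite{bh}, and to $0.4276$ by Boppana, Hendriks and van Zuijlen \cite{bhz}.

Dvo\v{r}\'ak, van Hintum and Tiba \cite{dht} obtained $0.46$. They split the range of $\max_i|a_i|$ into four parts, and use several mirroring constructions, the Gaussian tail bound of Bentkus and Dzindzalieta \cite{bentkus}, and two families of linear programs checked by computer. Soon afterwards Keller and Klein \cite{kk} proved the optimal bound $\frac12$, by a much longer argument with seven main cases which is also computer-aided in places. The purpose of this note is to give a simple proof of the theorem of \cite{dht}. The constant that comes out is slightly better than theirs.

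\begin{Th}\label{main}
If the real numbers $a_1,\dots,a_n$ satisfy $\sum_{i=1}^na_i^2=1$, and $\epsilon_1,\dots,\epsilon_n$ are independent and uniform on $\{-1,1\}$, then
\[
\PP\left(\left|\sum_{i=1}^n\epsilon_ia_i\right|\le1\right)\ge\frac{13}{28}>0.46.
\]
\end{Th}

There are two cases, according to whether or not the two largest $|a_i|$ add up to more than $1$. If they do, a stopping time reduces the problem to sums with fewer terms. This reduction is due to Keller and Klein \cite[Section 5]{kk}, and we prove it in full.

The other case takes up most of both \cite{dht} and \cite{kk}, and this is where our contribution lies. As in \cite{dht}, we remove the two largest terms and look for linear constraints on the distribution of what remains. We replace the constraints used there by a truncated second moment inequality from Stein's method. One fixed combination of three instances of this inequality settles the whole case. No outside result is needed.

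\section{Set up}

The proof is by induction on $n$, and there is nothing to prove for $n=1$. Let $n\ge2$. After changing signs and reordering, we have $a_1\ge a_2\ge\dots\ge a_n\ge0$. Put
\[
a=a_1,\qquad b=a_2,\qquad S=\sum_{i=3}^n\epsilon_ia_i,\qquad \sigma^2=\sum_{i=3}^na_i^2=1-a^2-b^2,
\]
and define the thresholds $t_1\le t_2\le t_3\le t_4$ by
\[
t_1=1-a-b,\qquad t_2=1-a+b,\qquad t_3=1+a-b,\qquad t_4=1+a+b.
\]
Conditioning on $\epsilon_1$ and $\epsilon_2$ in $X=\epsilon_1a+\epsilon_2b+S$ gives
\begin{equation}\label{four}
4\,\PP(X>1)=\sum_{j=1}^4\PP(S>t_j).
\end{equation}
Since $X$ is symmetric, our goal is to show that $4\,\PP(X>1)\le\frac{15}{14}$. By scaling, the induction hypothesis gives
\begin{equation}\label{ih}
4\,\PP(X'>r)\le\tfrac{15}{14}
\end{equation}
whenever $r>0$ and $X'$ is a randomly signed sum of fewer than $n$ real numbers whose squares add up to at most $r^2$.

Our main tool is the following lemma. Its proof is a standard computation in Stein's method. The test function is the one used there for concentration inequalities \cite[Chapter 3]{cgs}, and the lemma can also be read off from the zero-bias coupling of Goldstein and Reinert \cite{gr}.

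\begin{lem}\label{stein}
Let $t\ge0$ and $h=\max(t-b,0)$. Then
\[
\EE\big[\,|S|\min(|S|,h)\,\big]\le\sigma^2\,\PP(|S|\le t).
\]
\end{lem}

\begin{proof}
We may assume that $h=t-b>0$. Let $f(x)=\max(-h,\min(x,h))$, and fix $i\ge3$. The function $f$ is $1$-Lipschitz, and it is constant on each of $(-\infty,-h]$ and $[h,\infty)$. If $|S|>t$, then $S$ and $S-\epsilon_ia_i$ lie in the same one of these half-lines, because $a_i\le b$. Hence
\[
|f(S)-f(S-\epsilon_ia_i)|\le a_i\one_{|S|\le t}.
\]
As $S-\epsilon_ia_i$ is independent of $\epsilon_i$, it follows that
\[
\EE[\epsilon_if(S)]=\EE\big[\epsilon_i\big(f(S)-f(S-\epsilon_ia_i)\big)\big]\le a_i\,\PP(|S|\le t).
\]
Now multiply by $a_i$, sum over $i\ge3$, and use $Sf(S)=|S|\min(|S|,h)$.
\end{proof}

\section{Inductive case - $a_1+a_2>1$}

This section contains the reduction of Keller and Klein, run with our constant in place of theirs.

\begin{Prop}\label{large}
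If $a+b>1$, then $4\,\PP(X>1)\le\frac{15}{14}$.
\end{Prop}

\begin{proof}[Proof of Proposition \ref{large}]
Let $e=a+b-1=-t_1>0$. By symmetry $\PP(S>t_1)=\PP(S<e)$, so \eqref{four} says that $4\,\PP(X>1)=\EE N$, where
\[
N=\one_{S<e}+\one_{S>t_2}+\one_{S>t_3}+\one_{S>t_4}.
\]
Write $S_k=\sum_{i=3}^k\epsilon_ia_i$. Let $T$ be the least $k\in\{3,\dots,n\}$ with $S_k\ge e$, or $n+1$ if there is none. If $T=n+1$, then $S<e\le t_2$, and so $N=1$.

Otherwise, condition on $T=k\le n$ and on the signs $\epsilon_3,\dots,\epsilon_k$. It suffices to show that the conditional expectation of $N$ is at most $\frac{15}{14}$. The overshoot $u=S_k-e$ is now a constant with $0\le u<a_k$, and $S=e+u+Z$, where the law of $Z=\sum_{i>k}\epsilon_ia_i$ is unaffected by the conditioning. Since $Z$ is symmetric, the conditional expectation of $N$ equals
\begin{equation}\label{cond}
\PP(Z>u)+\PP(Z>2-2a-u)+\PP(Z>2-2b-u)+\PP(Z>2-u).
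\end{equation}

We compare this with a tail of a shorter sum. Set
\[
a'=1-a-u,\qquad b'=1-b-u,\qquad r=2-a-b-u,
\]
and let $X'=\epsilon_1a'+\epsilon_2b'+Z$. The four numbers $r\pm a'\pm b'$ are
\[
u,\qquad 2-2a-u,\qquad 2-2b-u,\qquad 2-2e-3u.
\]
The last of these is at most $2-u$, so \eqref{cond} is at most $4\,\PP(X'>r)$.

It remains to check that \eqref{ih} applies. The sum $X'$ has $n-k+2<n$ terms. We have $r>0$, since $a+b+a_k\le\sqrt3$ by Cauchy--Schwarz. Finally,
\[
r^2-(a')^2-(b')^2=2(1-a)(1-b)-u^2=\sigma^2+e^2-u^2\ge\sigma^2-a_k^2\ge\sum_{i>k}a_i^2.
\]
Thus $4\,\PP(X'>r)\le\frac{15}{14}$, as required.
\end{proof}

\section{Main case - $a_1+a_2\le1$}

The remaining case does not use the induction hypothesis.

\begin{Prop}\label{small}
If $a+b\le1$, then $4\,\PP(X>1)\le\frac{15}{14}$.
\end{Prop}

From now on let $a+b\le1$, so that all four thresholds are non-negative. For $x\ge0$, let $K(x)$ be the number of $j\in\{1,2,3,4\}$ with $x>t_j$. By \eqref{four} and the symmetry of $S$,
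\begin{equation}\label{count}
4\,\PP(X>1)=\tfrac12\,\EE K(|S|).
\end{equation}
For $x\ge0$, define also
\begin{align*}
\phi_1(x)&=\sigma^2\one_{x\le t_1}-x\min\big(x,\max(1-a-2b,0)\big),\\
\phi_2(x)&=\sigma^2\one_{x\le t_2}-x\min(x,1-a),\\
\phi_4(x)&=\sigma^2\one_{x\le t_4}-x\min(x,1+a).
\end{align*}
Lemma \ref{stein} with $t=t_j$ says exactly that $\EE\phi_j(|S|)\ge0$. Therefore
\begin{equation}\label{positive}
\EE\Phi(|S|)\ge0,\qquad\text{where }\Phi=\phi_1+4\phi_2+2\phi_4.
\end{equation}
All that is left is a pointwise comparison of $K$ with $\Phi$.

\begin{lem}\label{pointwise}
For every $x\ge0$ we have $7K(x)+2\Phi(x)\le15$.
\end{lem}

\begin{proof}
We show that $\Phi(x)$ is at most $7,\,4,\,\frac12,\,-3,\,-7$ when $K(x)=0,1,2,3,4$ respectively. Note that $\phi_1(x)\le0$ as soon as $K(x)\ge1$.

If $K(x)=0$, then $\Phi(x)\le7\sigma^2\le7$.

If $K(x)=1$, then $x$, $1-a$ and $1+a$ are all at least $t_1\ge0$. Hence
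\[
\Phi(x)\le6(\sigma^2-t_1^2)=6(1-a^2-b^2-t_1^2)\le4,
\]
since $a+b+t_1=1$ forces $a^2+b^2+t_1^2\ge\frac13$.

If $K(x)=2$, then $x>t_2\ge1-a$. Using $\sigma^2\le1-a^2$, we get
\[
\Phi(x)\le2\sigma^2-6(1-a)^2\le2(1-a^2)-6(1-a)^2=\tfrac12-8\left(a-\tfrac34\right)^2\le\tfrac12.
\]

If $K(x)=3$, then $x>t_3$, and $1\le t_3\le1+a$. Using $\sigma^2\le1-2b^2$ and $t_3^2\ge1+2(a-b)$, we get
\[
\Phi(x)\le-4(1-a)+2(\sigma^2-t_3^2)\le-4+4b-4b^2=-3-(1-2b)^2\le-3.
\]

If $K(x)=4$, then $x>1+s$, where $s=a+b\in[0,1]$. Hence
\[
\Phi(x)\le-x(7-3a-2b)\le-(1+s)(7-3s)=-7-s(4-3s)\le-7.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{small}]
Put $x=|S|$ in Lemma \ref{pointwise} and take expectations. By \eqref{positive} we obtain $\EE K(|S|)\le\frac{15}{7}$, and \eqref{count} gives the result.
\end{proof}

Propositions \ref{large} and \ref{small} complete the induction, and Theorem \ref{main} is proved.

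Let us end with a comment on the limit of the method. Lemma \ref{stein} remains true with $\PP(|S|<t)$ on the right, because its left side is continuous in $t$ and vanishes at $t=0$. So when $a+b<1$, the argument of this section bounds $\PP(|X|<1)$ as well. For $n=9$ and $a_1=\dots=a_9=\frac13$, that probability is $\frac{63}{128}$. Hence no choice of weights in $\Phi$ can recover the optimal constant $\frac12$ of \cite{kk}.

\begin{thebibliography}{99}

\bibitem{bental}
A. Ben-Tal, A. Nemirovski and C. Roos, \emph{Robust solutions of uncertain quadratic and conic-quadratic problems}, SIAM J. Optim. \textbf{13} (2002), 535--560.

\bibitem{bentkus}
V. Bentkus and D. Dzindzalieta, \emph{A tight Gaussian bound for weighted sums of Rademacher random variables}, Bernoulli \textbf{21} (2015), 1231--1237.

\bibitem{bhz}
R. B. Boppana, H. Hendriks and M. C. A. van Zuijlen, \emph{Tomaszewski's problem on randomly signed sums, revisited}, Electron. J. Combin. \textbf{28} (2021), P2.35.

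\bibitem{bh}
R. B. Boppana and R. Holzman, \emph{Tomaszewski's problem on randomly signed sums: breaking the $3/8$ barrier}, Electron. J. Combin. \textbf{24} (2017), P3.40.

\bibitem{cgs}
L. H. Y. Chen, L. Goldstein and Q.-M. Shao, \emph{Normal Approximation by Stein's Method}, Springer, 2011.

\bibitem{dht}
V. Dvo\v{r}\'ak, P. van Hintum and M. Tiba, \emph{Improved bound for Tomaszewski's problem}, arXiv:2005.05031 (2020).

\bibitem{gr}
L. Goldstein and G. Reinert, \emph{Stein's method and the zero bias transformation with application to simple random sampling}, Ann. Appl. Probab. \textbf{7} (1997), 935--952.

\bibitem{guy}
R. K. Guy, \emph{Any answers anent these analytical enigmas?}, Amer. Math. Monthly \textbf{93} (1986), 279--281.

\bibitem{holzman}
R. Holzman and D. J. Kleitman, \emph{On the product of sign vectors and unit vectors}, Combinatorica \textbf{12} (1992), 303--316.

\bibitem{kk}
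N. Keller and O. Klein, \emph{Proof of Tomaszewski's conjecture on randomly signed sums}, Adv. Math. \textbf{407} (2022), 108558; arXiv:2006.16834 (2020).

\end{thebibliography}

\end{document}
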